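\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{exa}{Example}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Pc}{\mathcal P}
\newcommand{\U}{\mathcal U}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title{Selecting a Gaussian model among all permutation symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study centered Gaussian vectors in $\R^p$ whose covariance is invariant under an unknown group of permutations. Although there are $2^{\Theta(p^2)}$ such groups, we show that they define only $p^{(5/4+o(1))p}$ models, and that the exponent $5/4$ is exact. We then determine, for every group and up to absolute constants, the minimax risk of covariance estimation when the labelling of the variables is unknown. The risk is governed by the dimension of the model plus an explicit entropy. A single penalized likelihood criterion, and its Bayesian counterpart, attain this rate for all groups at once, with no assumption on the eigenvalues. In particular, a covariance with an arbitrary hidden transitive symmetry can be estimated with vanishing loss per variable if and only if $n/\log p\to\infty$.
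\end{abstract}

\section{Introduction}
\subsection{Motivations}

Let $V=\{1,\dots,p\}$ and let $Z^{(1)},\dots,Z^{(n)}$ be a sample from $\mathrm N_p(0,\Sigma)$. A subgroup $\Gamma$ of the symmetric group $\Sym_p$ defines the space
\[
\Z_\Gamma=\{X=X^\top:\ X_{\sigma x,\sigma y}=X_{xy}\text{ for all }\sigma\in\Gamma,\ x,y\in V\}
\]
and its cone $\Pc_\Gamma$ of positive definite matrices. The hypothesis $\Sigma\in\Pc_\Gamma$ is an invariant normal model \cite{A75}, or an RCOP model on the complete graph \cite{HL08}. A symmetry can reduce the number of parameters drastically, but in applications such as gene expression it has to be learned from the data.

Graczyk, Ishi, Ko{\l}odziejek and Massam \cite{GIKM} computed the marginal likelihoods of these models and built a Bayesian search over cyclic groups. They regarded selection among all the models as out of reach. Among the obstacles they named are the unknown number $c_p$ of distinct spaces $\Z_\Gamma$, and the need to decompose a representation of each group visited.

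There is also a statistical obstacle. The group $\Sym_p$ has $2^{(1/16+o(1))p^2}$ subgroups \cite{RT}. A union bound over them costs as much as estimating $\Sigma$ with no symmetry at all. We therefore ask how many models there are, and how many observations it costs not to know the right one.

\subsection{Contribution of the paper and relations to previous work}

An \emph{orbital} of $\Gamma$ is an orbit on $V\times V$. Let $\bar c_p$ be the number of partitions of $V\times V$ into the orbitals of some group. This is also the number of $2$-closed subgroups of $\Sym_p$. The orbitals determine $\Z_\Gamma$, so $c_p\le\bar c_p$.

\begin{thm}\label{thm:count}
As $p\to\infty$, both $c_p$ and $\bar c_p$ equal $p^{(5/4+o(1))p}$.
\end{thm}

Call $x,y\in V$ \emph{exchangeable} if swapping them preserves every matrix in $\Z_\Gamma$. This is an equivalence relation. Let $\tau_x$ be the size of the class of $x$, and put
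\[
\ent(\Gamma)=\sum_{x\in V}\log\frac p{\tau_x},\qquad
\kappa(\Gamma)=\dim\Z_\Gamma+\ent(\Gamma).
\]
Our loss is the Bhattacharyya divergence between the Gaussian densities $f_\Sigma$ and $f_\Theta$,
\[
B(\Sigma,\Theta)=-\log\int\sqrt{f_\Sigma f_\Theta}
=\tfrac12\log\Det\tfrac{\Sigma+\Theta}2-\tfrac14\log\Det\Sigma-\tfrac14\log\Det\Theta .
\]
When both spectra lie in a fixed compact subset of $(0,\infty)$, it is comparable to the squared Frobenius distance $\|\Sigma-\Theta\|^2$.

Let $S=n^{-1}\sum_jZ^{(j)}Z^{(j)\top}$, and let $\pi_\Gamma$ be the orthogonal projection onto $\Z_\Gamma$. Call $\Gamma$ \emph{admissible} if it has at most $n/32$ orbits on $V$. For $n\ge32$ define
\begin{equation}\label{eq:crit}
\hat\Gamma\in\operatorname*{arg\,min}_{\Gamma\text{ admissible}}
\Big\{\log\Det\pi_\Gamma(S)+\lambda\frac{\kappa(\Gamma)}n\Big\},
\qquad \hat\Sigma=\pi_{\hat\Gamma}(S).
\end{equation}

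\begin{thm}\label{thm:oracle}
There is an absolute constant $\lambda_0$ such that, for all $\lambda\ge\lambda_0$, $p\ge2$, $n\ge32$ and every positive definite $\Sigma$,
\begin{equation}\label{eq:oracle}
\E B(\Sigma,\hat\Sigma)\le\min_{\Gamma\text{ admissible}}
\Big\{\log\frac{\Det\pi_\Gamma(\Sigma)}{\Det\Sigma}+\lambda\frac{\kappa(\Gamma)}n\Big\}.
\end{equation}
If $\Sigma\in\Pc_\Gamma$ with $\Gamma$ admissible, then $\mathbb P\{nB(\Sigma,\hat\Sigma)>\lambda\kappa(\Gamma)+4s\}\le e^{-s}$ for all $s>0$.
\end{thm}

The rate $\kappa(\Gamma)/n$ cannot be improved for any group, even by a statistician who knows the group up to relabelling. Put $\U_\Gamma=\bigcup_{\sigma\in\Sym_p}\Z_{\sigma\Gamma\sigma^{-1}}$. For a set $\U$ of matrices, let $\mathcal R_n(\U)=\inf_{\tilde\Sigma}\sup_\Sigma\E B(\Sigma,\tilde\Sigma)$. The infimum is over all positive definite estimators and the supremum is over positive definite $\Sigma\in\U$.

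\begin{thm}\label{thm:minimax}
There are absolute constants $c,C>0$ such that the following holds for all $p\ge2$.
\begin{enumerate}
\item[(i)] For every subgroup $\Gamma\subset\Sym_p$ and every $n\ge32\kappa(\Gamma)$,
\[
c\,\kappa(\Gamma)/n\le\mathcal R_n(\U_\Gamma)\le C\,\kappa(\Gamma)/n .
\]
\item[(ii)] Let $\U_{\rm tr}$ be the union of $\Z_\Gamma$ over all transitive $\Gamma$. For $n\ge\max(32,\log p)$,
\[
c\,(p\log p)/n\le\mathcal R_n(\U_{\rm tr})\le C\,(p\log p)/n .
\]
\end{enumerate}
The upper bounds are attained by \eqref{eq:crit} with $\lambda=\lambda_0$. The lower bounds hold already for matrices with spectrum in $[1/2,3/2]$.
\end{thm}

Thus the paper provides

\textbf{(a)} the growth exponent of the number of models,

\textbf{(b)} a selection rule over all groups with a finite-sample guarantee,

\textbf{(c)} the minimax price of an unknown symmetry, group by group.

\medskip
\textbf{Ad (a).} In \cite{GIKM}, $c_p$ is tabulated for $p\le7$ and bounded by the numbers of cyclic subgroups and of all subgroups. The closest asymptotic results concern transitive groups. Pyber proved that there are $p^{O(p)}$ minimally transitive groups; the proof is given by Xia and Zheng \cite{XZ}. His argument can be adapted to give $\bar c_p\le p^{O(p)}$, which is all that Theorem \ref{thm:oracle} needs, but it does not give the exponent.

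Su and Xia \cite{SX} count orbital partitions of minimally transitive groups in their proof of the McKay--Praeger conjecture. For those groups their estimates are much finer than ours. They also work with the commuting algebra, and use the fact that logarithmically many quotients of a transitive action determine the others. The exponent $5/4$ has a different source, namely the interaction of a linear number of small orbits. Since there are at most $p!$ cyclic groups, cyclic models form a fraction at most $p^{-(1/4+o(1))p}$ of all models.

\textbf{Ad (b).} Rates for a known group are given in \cite{SC}. The search of \cite{GIKM}, implemented in \cite{gips}, is confined to cyclic groups in high dimension. Further explicit normalizing constants appear in \cite{CGIK}. Thornton \cite{Th} proves an oracle inequality for selection from a prespecified library of groups. We know of no earlier risk bound of the correct order for selection among all permutation groups.

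Our proof follows the exponential moment method of Barron and Cover \cite{BC} and Zhang \cite{Zh}. The Gamma integrals of \cite{GIKM} take the place of discretization, which removes both logarithmic losses and eigenvalue conditions. Evaluating the criterion \eqref{eq:crit} requires no representation theory.

\textbf{Ad (c).} A term $p\log p$ is familiar from problems with a latent permutation, such as covariance alignment \cite{HRS}. The point of Theorem \ref{thm:minimax} is that exchangeability is the only feature of a group that can reduce this price.

Our results are statistical. We do not give a polynomial-time algorithm for minimizing \eqref{eq:crit}, we do not optimize $\lambda_0$, and we impose no conditional independences. The proofs depend on the classification of finite simple groups through \cite{PSh}.

\subsection{Outline of the paper}

We begin with some values of $\kappa$.

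\begin{exa}
For $\Gamma=\Sym_p$ we have $\kappa=2$. For $\Sym_k\times\Sym_{p-k}$ with $1\le k\le p/2$, it is of order $k\log(p/k)$. For $p/b$ interchangeable clusters of $b$ exchangeable variables, $2\le b\le p/2$, it equals $3+p\log(p/b)$. For the circulant model it is of order $p\log p$.

The order is also $p\log p$ for the translation group of $V=\F_2^r$. A generic $\Sigma$ in this model has no symmetries other than the translations, and these have order at most two. Every cyclic model containing $\Sigma$ therefore has dimension at least $p^2/4$. So a restriction to cyclic groups can forfeit almost the whole benefit of a symmetry.
\end{exa}

Section \ref{sec:prelim} constructs many models and turns Theorem \ref{thm:count} into a prior. Section \ref{sec:gamma} bounds the likelihood within one model. Section \ref{sec:sel} proves Theorems \ref{thm:oracle} and \ref{thm:minimax}, and adds a Bayesian version and a result on recovering the group. The two longer combinatorial proofs form the Supplementary material at the end.

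\section{Preliminaries and the number of models}\label{sec:prelim}
\subsection{Notation}

We recall some facts from \cite[Theorems 1 and 8, Corollary 12]{GIKM}. As a real representation of $\Gamma$, the space $\R^p$ is a sum of inequivalent irreducibles of dimensions $k_i$, taken with multiplicities $r_i$. Their commuting algebras have dimensions $d_i\in\{1,2,4\}$. One has
\[
p=\sum_ir_ik_i,\qquad \dim\Z_\Gamma=\sum_i\big(r_i+d_ir_i(r_i-1)/2\big).
\]
The cone $\Pc_\Gamma$ is closed under inversion. It carries an invariant measure $\mu_\Gamma$ such that, for $Y\in\Pc_\Gamma$ and $a>\max_i(r_i-1)d_i/(2k_i)$,
\begin{gather}
\int_{\Pc_\Gamma}(\Det K)^ae^{-\Tr(YK)}\,\mu_\Gamma(dK)=\mathsf G(a)(\Det Y)^{-a},\label{eq:gamma}\\
\mathsf G(a)=\mathrm{const}\cdot\prod_ik_i^{-r_ik_ia}\prod_{j=0}^{r_i-1}\boldsymbol\Gamma(k_ia-jd_i/2).\notag
\end{gather}
Here $\boldsymbol\Gamma$ is Euler's function. If $n\ge\max_ir_id_i/k_i$, then $\pi_\Gamma(S)$ is almost surely positive definite and is the maximum likelihood estimate in $\Pc_\Gamma$.

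Let $\omega(\Gamma)$ be the number of orbits on $V$. An equivariant linear map from $\R^p$ to the $i$th irreducible is determined by the image of one basis vector per orbit. These maps form a space of dimension $r_id_i$, so
\begin{equation}\label{eq:orbits}
r_id_i/k_i\le\omega(\Gamma)\le\dim\Z_\Gamma .
\end{equation}
In particular, \eqref{eq:crit} is well defined. Sums over $\Gamma$ below count each space $\Z_\Gamma$ once.

\subsection{A large family of models}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:count}]
Let $k=\lfloor p/4\rfloor$. Partition $\{1,\dots,4k\}$ into sets of size four, in one of $(4k)!/(24^kk!)=p^{(3/4+o(1))p}$ ways. Identify each set with $\F_2^2$ by a fixed rule. Take $r$ with $2^r\le k/\log p<2^{r+1}$, and choose linear surjections $L_1,\dots,L_k:\F_2^r\to\F_2^2$. There are $((2^r-1)(2^r-2))^k=p^{(1/2+o(1))p}$ choices. Let $v\in\F_2^r$ translate the $i$th set by $L_iv$, and let $\Gamma$ be the resulting group.

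The space $\Z_\Gamma$ determines the orbits. Regard a nontrivial character $\chi$ of $\F_2^2$ as a vector $u_{i\chi}\in\R^p$ supported on the $i$th set. Then
\[
u_{i\chi}u_{j\chi'}^\top+u_{j\chi'}u_{i\chi}^\top\in\Z_\Gamma
\quad\Longleftrightarrow\quad \chi\circ L_i=\chi'\circ L_j .
\]
Thus $\Z_\Gamma$ determines which of the $3k$ characters $\chi\circ L_i$ coincide. This determines $(L_1,\dots,L_k)$ up to at most $(2^r)!=e^{O(p)}$ possibilities. Hence $c_p\ge p^{(5/4+o(1))p}$.
\end{proof}

The upper bound is proved in Section \ref{sec:upper}.

\subsection{A prior on the models}

\begin{lem}\label{lem:kraft}
There is an absolute constant $C_1$ such that $\sum_\Gamma e^{-C_1\ent(\Gamma)}\le2$ for all $p\ge2$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:count}, there is $C_0$ with $\bar c_q\le q^{C_0q}$ for all $q\ge1$. Represent each model by the largest group that defines it. This group permutes the exchangeability classes and contains all permutations within them. So the model is determined by the classes and by the orbitals of the action on classes. Given $q$ classes, there are thus at most $\bar c_q\le p^{2C_0(q-1)}$ models.

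If the class sizes are $n_1,\dots,n_q$, then $\ent(\Gamma)=\sum_jn_j\log(p/n_j)$. The number of partitions with these sizes is at most the multinomial coefficient, which is at most $e^{\ent(\Gamma)}$. There are at most $p^{q-1}$ size vectors. By concavity, $u\log(p/u)\ge\frac12\log p$ on $[1,p/2]$, so $\ent(\Gamma)\ge\frac12(q-1)\log p$. Models with $q$ classes therefore contribute at most
\[
p^{(q-1)(1+2C_0-(C_1-1)/2)} .
\]
For $C_1=4C_0+5$ this equals $p^{1-q}$, and $\sum_{q\ge1}p^{1-q}\le2$.
\end{proof}

\section{Gamma integrals and likelihood ratios}\label{sec:gamma}

Fix $\Gamma$ and put $F(a)=e^{ap}a^{-ap}\mathsf G(a)$. Write $\KL(\Theta\|\Theta')$ for the Kullback--Leibler divergence between the corresponding Gaussian laws. By \eqref{eq:gamma},
\begin{equation}\label{eq:F}
F(a)=\int_{\Pc_\Gamma}e^{-2a\KL(\Theta\|K^{-1})}\,\mu_\Gamma(dK)\qquad(\Theta\in\Pc_\Gamma).
\end{equation}

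\begin{lem}\label{lem:doubling}
If $a'\ge a\ge\omega(\Gamma)$, then $1\le F(a)/F(a')\le(a'/a)^{2\dim\Z_\Gamma}$.
\end{lem}

\begin{proof}
The first inequality follows from \eqref{eq:F}. With $\psi$ the digamma function,
\[
-(\log F)'(a)=\sum_i\sum_{j=0}^{r_i-1}k_i\big[\log(k_ia)-\psi(k_ia-jd_i/2)\big].
\]
Put $x=k_ia$ and $y=jd_i/2$. Then $y\le x/2$ by \eqref{eq:orbits}. Since $\psi(z)\ge\log z-1/z$, the bracket is at most $(y+1)/(x-y)\le2(y+1)/x$. Hence
\[
-(\log F)'(a)\le a^{-1}\sum_{i,j}(jd_i+2)\le2a^{-1}\dim\Z_\Gamma .
\]
Integration gives the second inequality.
\end{proof}

Sra \cite{Sra} proved that $\sqrt B$ is a metric on positive definite matrices. Also $B\le\KL/2$ by Jensen's inequality, and $B$ is unchanged when both arguments are inverted. Let
\[
\Lambda(\Theta)=\sum_{j=1}^n\log\frac{f_\Theta(Z^{(j)})}{f_\Sigma(Z^{(j)})},
\qquad \hat\Sigma_\Gamma=\pi_\Gamma(S).
\]
Then $\E e^{\Lambda(\Theta)/2}=e^{-nB(\Sigma,\Theta)}$. For $\Theta\in\Pc_\Gamma$ we have $\Tr(S\Theta^{-1})=\Tr(\hat\Sigma_\Gamma\Theta^{-1})$, and so
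\begin{equation}\label{eq:LR}
\Lambda(\Theta)=\Lambda(\hat\Sigma_\Gamma)-n\KL(\hat\Sigma_\Gamma\|\Theta).
\end{equation}

\begin{pro}\label{pro:moment}
Let $\Gamma$ be admissible. For every positive definite $\Sigma$, whether or not it lies in $\Pc_\Gamma$,
\[
\E\exp\Big\{\tfrac12\Lambda(\hat\Sigma_\Gamma)+\tfrac n4B(\Sigma,\hat\Sigma_\Gamma)\Big\}\le e^{7\dim\Z_\Gamma}.
\]
\end{pro}

\begin{proof}
Call the exponent $\xi$. We have $B(\Sigma,\hat\Sigma_\Gamma)\le2B(\Sigma,\Theta)+2B(\hat\Sigma_\Gamma,\Theta)$. Together with \eqref{eq:LR} this gives
\[
\xi-n\KL(\hat\Sigma_\Gamma\|\Theta)\le\tfrac12\Lambda(\Theta)+\tfrac n2B(\Sigma,\Theta)\qquad(\Theta\in\Pc_\Gamma).
\]
Exponentiate, integrate over $K=\Theta^{-1}$, and take expectations:
\begin{equation}\label{eq:mid}
F(n/2)\,\E e^\xi\le\int e^{-nB(\Sigma,K^{-1})/2}\,\mu_\Gamma(dK).
\end{equation}
The function $B(\Sigma,\cdot)$ has compact sublevel sets, so it has a minimizer $K_0^{-1}$ on $\Pc_\Gamma$. The triangle inequality gives $B(K_0,K)\le4B(\Sigma,K^{-1})$. With $a=n/32$, the right side of \eqref{eq:mid} is therefore at most
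\[
\int\frac{2^{2ap}(\Det K_0)^a(\Det K)^a}{\Det(K_0+K)^{2a}}\,\mu_\Gamma(dK)
=2^{2ap}\frac{\mathsf G(a)^2}{\mathsf G(2a)}=\frac{F(a)^2}{F(2a)}.
\]
To evaluate this integral, represent $\Det(K_0+K)^{-2a}$ by \eqref{eq:gamma}, exchange the integrals, and apply \eqref{eq:gamma} twice more. By Lemma \ref{lem:doubling},
\[
\E e^\xi\le\frac{F(a)^2}{F(2a)F(16a)}\le32^{2\dim\Z_\Gamma}\le e^{7\dim\Z_\Gamma}.\qedhere
\]
\end{proof}

\section{Model selection}\label{sec:sel}
\subsection{Selection among all groups}

\begin{proof}[Proof of Theorem \ref{thm:oracle}]
Take $\lambda_0=4\max(8,C_1)$. Lemma \ref{lem:kraft} and Proposition \ref{pro:moment} give
\begin{equation}\label{eq:sum}
\E\sum_{\Gamma\text{ admissible}}\exp\Big\{\tfrac12\Lambda(\hat\Sigma_\Gamma)-\tfrac\lambda4\kappa(\Gamma)+\tfrac n4B(\Sigma,\hat\Sigma_\Gamma)\Big\}\le\frac2e\le1 .
\end{equation}
Up to a term free of $\Gamma$, we have $\Lambda(\hat\Sigma_\Gamma)=-\frac n2\log\Det\hat\Sigma_\Gamma$. So $\hat\Gamma$ maximizes $\frac12\Lambda(\hat\Sigma_\Gamma)-\frac\lambda4\kappa(\Gamma)$. Moreover $\Lambda(\hat\Sigma_\Gamma)\ge\Lambda(\pi_\Gamma(\Sigma))$. For each fixed admissible $\Gamma$ it follows that
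\[
\E\exp\Big\{\tfrac12\Lambda(\pi_\Gamma(\Sigma))-\tfrac\lambda4\kappa(\Gamma)+\tfrac n4B(\Sigma,\hat\Sigma)\Big\}\le1 .
\]
Since $\Tr(\Sigma\,\pi_\Gamma(\Sigma)^{-1})=p$,
\begin{equation}\label{eq:bias}
\E\Lambda(\pi_\Gamma(\Sigma))=-\frac n2\log\frac{\Det\pi_\Gamma(\Sigma)}{\Det\Sigma}.
\end{equation}
Jensen's inequality now yields \eqref{eq:oracle}. If $\Sigma\in\Pc_\Gamma$, then $\Lambda(\pi_\Gamma(\Sigma))=0$, and Markov's inequality yields the tail bound.
\end{proof}

For a Bayesian version, let $\mathcal L(K)$ be the likelihood. We use the fractional marginal likelihood of O'Hagan \cite{OH},
\[
m_\Gamma=\int\mathcal L\,d\mu_\Gamma\Big/\int\mathcal L^{1/2}\,d\mu_\Gamma .
\]
Give the admissible models prior weights proportional to $e^{-\lambda\kappa(\Gamma)/4}$, so that the posterior is $\Pi(\Gamma)\propto e^{-\lambda\kappa(\Gamma)/4}m_\Gamma$.

\begin{cor}
For $\lambda\ge\lambda_0$, the posterior risk $\E\sum_\Gamma\Pi(\Gamma)B(\Sigma,\hat\Sigma_\Gamma)$ is at most the right side of \eqref{eq:oracle} with $\lambda+6$ in place of $\lambda$.
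\end{cor}

\begin{proof}
By \eqref{eq:F} and \eqref{eq:LR}, $\Pi(\Gamma)$ is proportional to
\[
w_\Gamma=e^{\Lambda(\hat\Sigma_\Gamma)/2-\lambda\kappa(\Gamma)/4}\,F(n/2)/F(n/4).
\]
The last ratio lies in $[4^{-\dim\Z_\Gamma},1]$ by Lemma \ref{lem:doubling}. For any admissible $\Gamma_0$, Jensen's inequality gives
\[
\frac n4\sum_\Gamma\Pi(\Gamma)B(\Sigma,\hat\Sigma_\Gamma)\le\log\sum_\Gamma w_\Gamma e^{nB(\Sigma,\hat\Sigma_\Gamma)/4}-\log w_{\Gamma_0}.
\]
Take expectations and use \eqref{eq:sum}, \eqref{eq:bias} and $4\log4<6$.
\end{proof}

The group itself can be recovered under a separation condition. We do not claim that this condition is optimal.

\begin{cor}
Let $\Gamma_0=\{\sigma:\sigma\Sigma\sigma^\top=\Sigma\}$ be admissible, and suppose that $B(\Sigma,\sigma\Sigma\sigma^\top)\ge\gamma$ for all $\sigma\notin\Gamma_0$. If $\lambda\ge\lambda_0$ and $n\gamma>16(\lambda\kappa(\Gamma_0)+4s)$, then with probability at least $1-e^{-s}$,
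\[
\Gamma_0=\{\sigma\in\Sym_p:\ B(\hat\Sigma,\sigma\hat\Sigma\sigma^\top)\le\gamma/4\}.
\]
\end{cor}

\begin{proof}
With this probability $B(\Sigma,\hat\Sigma)<\gamma/16$. By the triangle inequality, $B(\hat\Sigma,\sigma\hat\Sigma\sigma^\top)^{1/2}$ and $B(\Sigma,\sigma\Sigma\sigma^\top)^{1/2}$ then differ by less than $\sqrt\gamma/2$ for every $\sigma$.
\end{proof}

\subsection{Optimality}

The following packing result is proved in Section \ref{sec:pack}.

\begin{pro}\label{pro:pack}
There are absolute constants $\delta>0$ and $c_0\in(0,1/2]$ such that, for every $\Gamma$, the Frobenius unit ball of $\U_\Gamma$ contains $L\ge16$ matrices at mutual distance at least $\delta$, with $\log L\ge c_0\kappa(\Gamma)$. If $\Gamma$ is generated by a $p$-cycle and $p$ is large, they can be chosen with operator norm at most $\sqrt{2/p}$.
\end{pro}

\begin{proof}[Proof of Theorem \ref{thm:minimax}]
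The upper bounds follow from Theorem \ref{thm:oracle}. In (i), $\Gamma$ is admissible by \eqref{eq:orbits}. In (ii), a transitive group is admissible and has $\kappa\le p+p\log p$.

For the lower bound in (i), take $A_1,\dots,A_L$ from Proposition \ref{pro:pack}. Put $\Sigma_j=I+\varepsilon A_j$, where $\varepsilon^2=c_0\kappa(\Gamma)/(4n)$. As $n\ge\kappa(\Gamma)$, the spectra lie in $[1/2,3/2]$. On this range,
\[
n\KL(\Sigma_j\|I)\le\frac{n\varepsilon^2}2\le\frac{\log L}8,\qquad
B(\Sigma_j,\Sigma_k)\ge\frac{\|\Sigma_j-\Sigma_k\|^2}{36}\ge\frac{\varepsilon^2\delta^2}{36}\quad(j\ne k).
\]
The second bound is the strong convexity of $-\log\Det$. By Fano's inequality, every rule for guessing $j$ errs with average probability at least $5/8$. Since $\sqrt B$ is a metric, the minimax risk is at least $\frac58\varepsilon^2\delta^2/144$.

For (ii) with $p$ large, use the $p$-cycle, for which $\kappa\ge p\log p$, and take $\varepsilon^2=c_0p\log p/(4n)$. Since $n\ge\log p$, the operator norm bound keeps the spectra in $[1/2,3/2]$, and the same argument applies. For bounded $p$, apply the argument to $\Gamma=\Sym_p$.
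\end{proof}

\appendix
\section*{Supplementary material}
The notation introduced in each of the next two sections is local to it.

\section{The proof of the upper bound in Theorem \ref{thm:count}}\label{sec:upper}

We describe an orbital partition by a sequence of choices, each made from a finite list determined by the earlier choices. The \emph{cost} of a choice is the logarithm of the length of its list. If the total cost is always at most $x$, there are at most $e^x$ partitions. Let $p$ be large and put
\[
\ell=\log p,\qquad M=\lceil\ell^{40}\rceil,\qquad d=\lceil8\ell\rceil,\qquad t=\lceil11\log M\rceil .
\]
A cost is \emph{negligible} if it is $o(p\ell)$ uniformly in the group.

Listing an orbit of size $m$ will cost about $(m-1)\ell$. Relating it to all other orbits will cost about $\lfloor\log_2m\rfloor\ell$. The sum, divided by $m\ell$, is largest for $m=4$ and $m=8$, where it equals $5/4$.

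\subsection{Two probabilistic lemmas}

The first lemma is a variant of a result of Lov\'asz on generating sets; see \cite{XZ}.

\begin{lem}\label{lem:merge}
Let a finite group $G$ act on a finite set $Y$. Take a partition of $Y$ refining the orbit partition, and a set $Y_0$ meeting all its classes. Let $g_1,\dots,g_s$ be independent uniform elements of $G$. Merge the classes of $z$ and $g_iz$ for all $z\in Y_0$ and $i\le s$. The result is the orbit partition with probability at least $1-|Y|(3/4)^s$.
\end{lem}

\begin{proof}
Suppose that an orbit currently consists of $k$ classes. At least $k-1$ of them occupy at most half of it. The next element joins each of these to another class with probability at least $1/2$. If $u$ classes are so joined, the number of classes drops by at least $u/2$. Hence the expected excess of classes over orbits is multiplied by at most $3/4$ at each step.
\end{proof}

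Apply this with $Y_0=Y=V\times V$ and the discrete partition. It shows that we may replace $\Gamma$ by a subgroup $G=\langle a_1,\dots,a_d\rangle$ with the same orbitals.

\begin{lem}\label{lem:hit}
Let $f_1,\dots,f_N$ be permutations of $Y\subset V$, with $N\ge9\ell$. Let $X$ be the set of points whose $N$ images are not all distinct. There is $R\subset Y$ with $|R|\le N|X|+6p\sqrt{\ell/N}$ such that any two points of $Y$ are mapped into $R$ by a common $f_i$.
\end{lem}

\begin{proof}
Select each point independently with probability $\eta=3\sqrt{\ell/N}$. For $x,y\notin X$, possibly equal, each set $\{f_ix,f_iy\}$ meets at most two others. So at least $N/3$ of these sets are disjoint. The probability that none is entirely selected is at most $e^{-\eta^2N/3}=p^{-3}$. Hence some selection of at most $2\eta p$ points works for all such pairs. Add to it all images of points of $X$.
\end{proof}

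\subsection{Tame and wild orbits}

We use three known results.
\begin{itemize}
\item A primitive subgroup of $\Sym_b$ not containing $\Alt(b)$ has order less than $4^b$ \cite{PSa}.
\item There are $\exp(O(\log^2b))$ conjugacy classes of primitive subgroups of $\Sym_b$ \cite{PSh}.
\item A subdirect product of nonabelian simple groups is a direct product of diagonal subgroups with disjoint supports \cite{Sc}.
\end{itemize}
We also use that for $b>6$ the subgroups of index $b$ in $\Alt(b)$ or $\Sym_b$ are the point stabilizers.

An orbit $\Omega$ of size $m$ is \emph{short} if $m\le M$, and \emph{long} otherwise. For a long orbit, fix a maximal chain of invariant partitions. It has consecutive members $\mathcal A,\mathcal B$ with block sizes $a\le M$ and $ab>M$. Thus $k=|\mathcal B|<m/M$. The stabilizer of a block $\Delta\in\mathcal B$ induces a primitive group $P$ on the $b$ blocks of $\mathcal A$ inside $\Delta$. Let $G^{\mathcal A}$ and $G^{\mathcal B}$ be the groups induced on the two sets of blocks.

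Call $\Omega$ \emph{wild} if $b>M$, $P\supset\Alt(b)$, and $G^{\mathcal A}\to G^{\mathcal B}$ has a nontrivial kernel. All other orbits, including the short ones, are \emph{tame}. Points inherit these adjectives from their orbits.

\begin{lem}\label{lem:tame}
The points of each tame orbit can be ordered so that, given these orderings, the restrictions of any $t+1$ elements of $G$ to the tame points have negligible cost.
\end{lem}

\begin{proof}
We show that a tame orbit of size $m$ costs $O(tm\log M)$. This is clear if it is short. If it is long, order it so that the blocks of $\mathcal A$ and $\mathcal B$ are intervals, and record $a$ and $b$. The actions on $\mathcal B$ cost $O(tk\ell)=O(m)$. Given the actions on $\mathcal A$, the actions on points cost $O(tm\log M)$. It remains to pass from $\mathcal B$ to $\mathcal A$. If $b\le M$, this also costs $O(tm\log M)$.

If $P\not\supset\Alt(b)$, record the conjugacy class of $P$, at cost $O(\log^2m)$. Order the blocks so that $G^{\mathcal A}$ lies in the wreath product of a fixed representative of this class with $\Sym_k$. Each element then costs at most $k\log|P|\le m\log4$.

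In the remaining case $b>M$, $P\supset\Alt(b)$ and $G^{\mathcal A}\cong G^{\mathcal B}$. Record $a_1,\dots,a_d$ on $\mathcal B$, at cost $dk\ell=O(m)$. This determines $G^{\mathcal B}$. The set $\mathcal A$ is a coset space $G^{\mathcal B}/L$, where $L$ is the preimage of a point stabilizer under the epimorphism $\theta:G^{\mathcal B}_\Delta\to P$. The kernel of $\theta$ determines $L$ up to conjugacy in $G^{\mathcal B}_\Delta$.

Fix a chief series $1=L_0<L_1<\cdots$ of $G^{\mathcal B}_\Delta$, and let $j$ be least with $\theta(L_j)\ne1$. Then $\theta$ identifies $L_j/L_{j-1}$ with a normal subgroup of $P$ that contains $\Alt(b)$, and so has trivial centralizer. Hence $\ker\theta$ is the centralizer of $L_j/L_{j-1}$. Record $j\le m^2$, and order $\mathcal A$ by a fixed enumeration of the coset space compatible with $\mathcal B$. The action of any element on $\mathcal A$ is now determined by its action on $\mathcal B$.
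\end{proof}

Call an irreducible representation of $G$ over $\Q$ \emph{short} if it occurs in $\Q^{\Omega'}$ for some short orbit $\Omega'$.

\begin{lem}\label{lem:wild}
Let $\Omega$ be a wild orbit of size $m$.
\begin{enumerate}
\item[(i)] Let $x\in\Omega$, $J\le M-2$, and let $g$ be uniform in $G$. The $g$-cycle of $x$ is shorter than $J$ with probability at most $J/M$.
\item[(ii)] The short constituents of $\Q^\Omega$ have total dimension at most $m/M$, counted with multiplicity.
\end{enumerate}
\end{lem}

\begin{proof}
Inside each block of $\mathcal B$, the kernel of $G^{\mathcal A}\to G^{\mathcal B}$ induces a nontrivial normal subgroup of $P$. Its commutator subgroup $T$ is therefore subdirect in $\Alt(b)^k$. So $T=T_1\times\dots\times T_r$, where the $T_j\cong\Alt(b)$ have disjoint supports.

Let $Y_j$ be the set of the $b$ subgroups of index $b$ in $T_j$. Each block of $\mathcal A$ is moved by exactly one $T_j$, and its stabilizer in $T_j$ belongs to $Y_j$. This gives an equivariant map $\Omega\to\bigsqcup_jY_j$, where $G$ acts on the target by conjugation and $T$ acts as $\prod_j\Alt(Y_j)$.

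Let $x$ map to $y\in Y_j$. Condition on the coset of $T$ containing the image of $g$ in $G^{\mathcal A}$. The first power of $g$ that preserves $Y_j$ acts on it as a uniform element of a coset of $\Alt(Y_j)$. By $(b-2)$-transitivity, its cycle through $y$ has length $i$ with probability $1/b$, for each $i\le b-2$. The $g$-cycle of $x$ is at least as long. This proves (i).

Let $G_0$ be the kernel of the action on the short points. The group $G/G_0$ embeds in a power of $\Sym_M$, so its composition factors have order at most $M!<b!/2$. Hence the image of $G_0$ in $G^{\mathcal A}$ contains $T$, and every $G_0$-orbit in $\Omega$ has at least $b$ points. Short constituents lie in the fixed space of $G_0$, which has dimension at most $m/b$. This proves (ii).
\end{proof}

\subsection{The description}

\paragraph{Step 1: listing the orbits.}
Let $J=\lceil\ell^{13}\rceil$, and take $N=2^s$ with $\ell^5\le N<2\ell^5$. Then $s\le t$. Choose $g_0,\dots,g_t$ independently and uniformly in $G$. Put $H=\langle g_1,\dots,g_t\rangle$ and
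\[
h_\epsilon=g_1^{\epsilon_1}\cdots g_s^{\epsilon_s}\qquad(\epsilon\in\{0,1\}^s).
\]
For $\epsilon\ne\epsilon'$ the element $h_{\epsilon'}^{-1}h_\epsilon$ is uniform, because some $g_i$ occurs in it exactly once.

Call a short irreducible $\rho$ \emph{good} if $\End_H(\rho)=\End_G(\rho)$, and \emph{bad} otherwise. It is good whenever $H$ and $G$ have the same orbitals on a short orbit where $\rho$ occurs. By Lemma \ref{lem:merge}, it is bad with probability at most $M^2(3/4)^t\le1/M$. By Lemma \ref{lem:wild} and Markov's inequality, we may fix the $g_i$ so that:
\begin{itemize}
\item at most $4pJ/M$ wild points lie in $g_0$-cycles shorter than $J$;
\item at most $4pN^2/M$ long points $x$ have two equal images $h_\epsilon x$;
\item the bad constituents of $\Q^V$ have total dimension at most $4p/M$, counted with multiplicity.
\end{itemize}

Order the orbits by their least elements, and record their sizes and kinds at cost $O(p)$. List each long tame orbit as in Lemma \ref{lem:tame}. List each wild orbit along the cycles of $g_0$, and record the cycle lengths at total cost $O(p)$. List each short orbit increasingly. Its first point is free, being the least point not yet listed. As there are at most $p/M$ long orbits, the cost so far is
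\begin{equation}\label{eq:list}
\sum_\Omega(|\Omega|-1)\ell+O(p).
\end{equation}
Record $g_0,\dots,g_t$ on the tame points, at negligible cost. Now $g_0$ is known everywhere.

\paragraph{Step 2: pairs of long points.}
Apply Lemma \ref{lem:hit} to the powers $g_0^j$, $0\le j<J$, on the wild points. This gives a set $A$ of size $O(p\ell^{-6})$. Record $A$ and all the $h_\epsilon$ on $A$, at cost $O(N|A|\ell)=O(p)$. Apply the lemma again to the $h_\epsilon$ on the long points, and record the resulting set $R$, of size $O(p\ell^{-2})$.

Given a pair $z$ of long points, a power of $g_0$ moves its wild coordinates into $A$. All the $h_\epsilon$ are then known on both coordinates, and one of them moves the pair into $R\times R$. So the recorded data determine a pair $z^*\in R\times R$ in the orbital of $z$.

Apply Lemma \ref{lem:merge} to the partition generated by $z\sim z^*$, with $Y_0=R\times R$. It provides $d$ elements whose restrictions to $R$ determine all orbitals on pairs of long points. These restrictions cost $O(d|R|\ell)=O(p)$.

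\paragraph{Step 3: reduction to a list of coincidences.}
By Lemma \ref{lem:merge}, the orbitals inside each short orbit are determined by $t$ permutations of it. Record these, at negligible total cost. For every orbit $\Omega$ we now know the algebra $\End_G(\Q^\Omega)$, since it is spanned by the indicator matrices of the orbitals. Its primitive central idempotents $E_W$ are the projections onto the isotypic components $W$ of $\Q^\Omega$.

Call such a component a \emph{piece} if its irreducible type is short. There are at most $p$ components in all. Record which are pieces, the dimensions of their types, and whether these types are good. This costs $O(p\log M)$.

The pieces that have bad type or lie on wild orbits have total dimension at most $5p/M$. Each $W$ has a basis of vectors $E_We_x$, where $e_x$ denotes a standard basis vector, and $gE_We_x=E_We_{gx}$. So we can record the actions of $g_1,\dots,g_t,a_1,\dots,a_d$ on these pieces at cost $O(d\ell p/M)$. The generators of $H$ are then known on all pieces, and those of $G$ on all pieces of bad type.

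Suppose that two pieces $W,W'$ have the same type. If it is good, then $\Hom_G(W,W')=\Hom_H(W,W')$, which we can compute. If it is bad, we compute $\Hom_G(W,W')$ from the $a_i$. For different types this space is zero. When $\Omega$ or $\Omega'$ is short, these spaces add up to $\Hom_G(\Q^\Omega,\Q^{\Omega'})$, which determines the orbitals between the two orbits. It remains only to record which pieces have the same type.

\paragraph{Step 4: recording the coincidences.}
Fix an integer $D$. At most $p/D$ pieces have types of dimension greater than $D$. Their partition by type costs at most $p\ell/D$. From now on we consider only the other pieces.

By Minkowski's theorem, a finite subgroup of $\mathrm{GL}_D(\Q)$ embeds in $\mathrm{GL}_D(\F_3)$, so it has order at most $q=3^{D^2}$. For each type $\rho$, choose a homomorphism $\phi_\rho:G\to\Sym_q$ with the same kernel as $\rho$. At most $q$ types share a homomorphism. Two distinct homomorphisms agree only on a proper subgroup. Since $p^22^{-d}<1$, there are $u_1,\dots,u_d\in G$ such that the distinct homomorphisms $\phi$ among the $\phi_\rho$ have distinct words $(\phi(u_1),\dots,\phi(u_d))$.

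The \emph{tag} of a word is its shortest prefix that is shared by at most $M$ of the words. A piece inherits the tag of its type. Every proper prefix of a tag is shared by more than $M$ words, so there are at most $dp/M$ such prefixes. Hence there are at most $1+q!\,dp/M\le p$ tags, and recording the list of all tags has negligible cost.

For a piece $W$ on $\Omega$, let $\Omega_W=\{E_We_x:x\in\Omega\}$. This is a known quotient of the $G$-set $\Omega$. It spans $W$, so $G$ acts on it with the same kernel as on the type $\rho$ of $W$, and $|\Omega_W|\le q$. Record the group induced on $\Omega_W$ and its natural isomorphism with $\phi_\rho(G)$, at cost $O_D(1)$. This lets us pass in both directions between $\phi_\rho(g)$ and the action of $g$ on $\Omega_W$. Record also the length of the tag of $W$, at cost $O(\log d)$.

Order the pieces on each orbit $\Omega$ by nonincreasing tag length. Call $W$ a \emph{pivot} if $E_We_x$ is not a function of the vectors $E_{W'}e_x$ for the preceding pieces $W'$. Each pivot properly refines an invariant partition of $\Omega$, so it at least doubles the number of blocks. There are therefore at most $\lfloor\log_2|\Omega|\rfloor$ pivots. Record the tag of each pivot, at cost at most $\ell$.

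The other tags can now be computed in order. Let $W$ be a nonpivot with tag length $j$. All preceding tags are known and have length at least $j$. So $u_1,\dots,u_j$ are known on all preceding sets $\Omega_{W'}$. They are then known on $\Omega_W$, which gives the tag of $W$.

Finally, at most $Mq$ types have a given tag. Number them, and record for each piece the number of its type, at total cost $O_D(p\log M)$. Two pieces have the same type exactly when their tags and numbers agree.

\paragraph{Conclusion.}
Together with \eqref{eq:list}, the total cost for fixed $D$ is at most
\[
\sum_\Omega\big(|\Omega|-1+\lfloor\log_2|\Omega|\rfloor\big)\ell+\frac{p\ell}D+o(p\ell).
\]
For every integer $m\ge1$ we have $\lfloor\log_2m\rfloor\le1+m/4$. Hence
\[
\limsup_{p\to\infty}\frac{\log\bar c_p}{p\log p}\le\frac54+\frac1D .
\]
Letting $D\to\infty$ completes the proof. \qed

\section{The proof of Proposition \ref{pro:pack}}\label{sec:pack}

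Let $\mathfrak p$ be the logarithm of the largest size of a $\delta$-separated subset of the unit ball of $\U_\Gamma$. We shall decrease $\delta$ finitely many times, by absolute factors. For $\delta\le1/16$, a volume comparison in $\Z_\Gamma$ gives $\mathfrak p\ge(\log16)\dim\Z_\Gamma$. It remains to prove that $\ent(\Gamma)=O(\mathfrak p)$.

\subsection{Relabelling one matrix}

Consider disjoint subsets of $V$, called \emph{cells}, each divided into \emph{parts}. For a point $x$ in a part $\alpha$ of a cell $\Delta$, put $w_x=w_\alpha=\log(|\Delta|/|\alpha|)$, and let $W=\sum_xw_x$. For a subset $T$ of the union of the cells, let $W(T)$ be the same quantity computed from the intersections of cells and parts with $T$.

\begin{lem}\label{lem:relabel}
Let $W>0$ and $0<\eta\le1$. Suppose that $A\in\Z_\Gamma$ satisfies $\|A\|^2\le2W$, that $W(T)\ge\eta W$, and that
\[
\sum_{z\notin T}(A_{xz}-A_{yz})^2\ge\eta(w_x+w_y)
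\]
whenever $x,y\in T$ lie in different parts of one cell. Then there are at least $e^{\eta W/4}$ relabellings of $A/\|A\|$ at mutual distance at least $\delta(\eta)>0$.
\end{lem}

\begin{proof}
Let $\sigma$ fix all points outside $T$ and preserve each cell. Label $x\in T$ by the part $\alpha(x)$ containing $\sigma x$. The number of labellings obtained is a product of multinomial coefficients, and it is at least $e^{W(T)/2}$. Indeed, the sequence $j!^2/j^j$, $j\ge0$, starts at $1$ and has nondecreasing successive ratios, so it is supermultiplicative.

If $\sigma,\sigma'$ give labellings $\alpha,\alpha'$, then the squared distance between $(A_{\sigma x,\sigma y})$ and $(A_{\sigma'x,\sigma'y})$ is at least $\eta D(\alpha,\alpha')$, where
\[
D(\alpha,\alpha')=\sum_{x\in T:\ \alpha(x)\ne\alpha'(x)}(w_{\alpha(x)}+w_{\alpha'(x)}).
\]
Put $f_\beta=e^{-w_\beta}$. Distinct parts $\beta,\beta'$ of one cell satisfy $f_\beta f_{\beta'}\le1/4$. For $s\ge1$, summing over the other parts of the cell gives
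\[
\sum_{\beta'\ne\beta}(f_\beta f_{\beta'})^s\le4^{1-s}(1-f_\beta)\le4^{1-s}w_\beta .
\]
For each labelling $\alpha$ it follows that
\[
\sum_{\alpha'}e^{-sD(\alpha,\alpha')}\le\prod_{x\in T}(1+4^{1-s}w_{\alpha(x)})\le\exp(4^{1-s}W).
\]
So at most $\exp((s\varepsilon+4^{1-s})W)$ labellings $\alpha'$ have $D(\alpha,\alpha')\le\varepsilon W$. Choose $s$ and then $\varepsilon>0$ with $s\varepsilon+4^{1-s}\le\eta/4$. Greedy selection proves the lemma with $\delta^2=\eta\varepsilon/2$.
\end{proof}

\begin{lem}\label{lem:cliques}
Suppose that each cell is $\Gamma$-invariant, that $\Gamma$ permutes the parts, and that every part has at least two points. Then $W\le12\,\mathfrak p$.
\end{lem}

\begin{proof}
We may assume $W>0$. Put $A_{xy}=(w_\alpha/|\alpha|)^{1/2}$ if $x,y$ lie in the same part $\alpha$, and $A_{xy}=0$ otherwise. Then $A\in\Z_\Gamma$ and $\|A\|^2=W$. Let $T$ contain $\lfloor|\alpha|/2\rfloor\ge|\alpha|/3$ points of each part. As a function of the part sizes, $W$ is nondecreasing and homogeneous of degree one, so $W(T)\ge W/3$. Rows from different parts have disjoint supports, and at least half of the squared norm $w_x$ of row $x$ lies outside $T$. Apply Lemma \ref{lem:relabel} with $\eta=1/3$.
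\end{proof}

\subsection{Separating the points of a primitive block}

A \emph{color} is an orbit of $\Gamma$ on unordered pairs of distinct points. We view it as a graph on $V$. Its adjacency matrix lies in $\Z_\Gamma$.

\begin{lem}\label{lem:color}
Let $\Omega$ be an orbit with no two distinct exchangeable points. Let $\Delta\subset\Omega$ be minimal among the blocks of size at least two, possibly $\Delta=\Omega$. There is a color whose neighborhoods $N(x)$, $x\in\Omega$, have a common size $k\ge1$ and satisfy $|N(x)\setminus N(y)|\ge k/4$ for all distinct $x,y\in\Delta$.
\end{lem}

\begin{proof}
Put $b=|\Delta|$. By minimality, the stabilizer of $\Delta$ acts primitively on it. For any chosen color, $|N(x)\cap N(y)|$ depends only on the color of $\{x,y\}$.

Suppose first that at least two colors occur inside $\Delta$. Choose among them one of least degree $k$. Then $2k<b$, and $N(x)\subset\Delta$ for $x\in\Delta$. Since $\sum_{y\in\Delta}|N(x)\cap N(y)|=k^2$, the set
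\[
Y(x)=\{y\in\Delta:|N(x)\cap N(y)|>k/2\}
\]
has fewer than $2k$ points. By the choice of $k$, all its points other than $x$ are joined to $x$ by one color. Write $x\approx y$ if $|N(x)\setminus N(y)|<k/4$. If $x\approx y\approx z$ are distinct, then $y,z\in Y(x)$. So $\{x,y\}$ and $\{x,z\}$ have the same color, and $x\approx z$. Thus $\approx$ is an invariant equivalence relation on $\Delta$ with classes of size less than $b$. By primitivity it is equality.

Suppose next that all pairs in $\Delta$ have the same color. As two points of $\Delta$ are not exchangeable, some $z\notin\Delta$ is joined to $\Delta$ by at least two colors. Choose a color that joins $z$ to some $x\in\Delta$ but to at most $b/2$ points of $\Delta$.

This color is the union of the orbital of $(x,z)$ and its transpose. If $z\in\Omega$, these two have the same outdegree. If $z\notin\Omega$, only the first contributes to $N(x)$. In both cases, at least $k/2$ points of $N(x)$ are images of $z$ under the stabilizer of $x$. That stabilizer preserves $\Delta$, so each of these points has at most $b/2$ neighbors in $\Delta$. Therefore $\sum_{y\in\Delta}|N(x)\setminus N(y)|\ge kb/4$. The quantity $|N(x)\setminus N(y)|$ is the same for all pairs of distinct points of $\Delta$, so it is at least $k/4$.
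\end{proof}

\subsection{Completion of the proof}

Exchangeable points lie in the same orbit, and $\tau_x$ has a constant value $\tau_\Omega$ on each orbit $\Omega$. Hence
\begin{equation}\label{eq:split}
\ent(\Gamma)=\sum_\Omega|\Omega|\log\frac p{|\Omega|}+\sum_\Omega|\Omega|\log\frac{|\Omega|}{\tau_\Omega}.
\end{equation}

\emph{The first sum.} Take $V$ as the only cell and the orbits as parts. Let $f$ be the number of fixed points. If $f\ge2$, merge them into one part. This lowers the sum by $f\log f\le f(f+1)/2\le\dim\Z_\Gamma$. If $f=1$, merge the fixed point with another orbit. This lowers the sum by at most $1+\log p$. In that case $\mathfrak p\ge\log p$, because all the matrices $e_xe_x^\top$ lie in $\U_\Gamma$. All parts now have at least two points, so Lemma \ref{lem:cliques} shows that the first sum is $O(\mathfrak p)$.

\emph{The second sum.} We divide the orbits into three families.

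The first family consists of the orbits with $\tau_\Omega\ge2$, and those with $\tau_\Omega=1$ that have a system of blocks of size between $2$ and $|\Omega|^{1/2}$. Take these orbits as cells. Take as parts the exchangeability classes in the former case and the blocks in the latter. Their contribution to \eqref{eq:split} is at most $2W$, which is $O(\mathfrak p)$ by Lemma \ref{lem:cliques}.

The second family consists of the remaining orbits of size at most $2^{20}$. They contribute $O(\omega(\Gamma))=O(\mathfrak p)$.

Every other orbit $\Omega$ has $\tau_\Omega=1$ and a system of minimal blocks of size $b>|\Omega|^{1/2}>2^{10}$. Choose a color for it by Lemma \ref{lem:color}. By transitivity, the conclusion of that lemma holds in every block of the system. The color joins $\Omega$ to a single orbit $\Omega'$, possibly $\Omega$ itself. Whenever two distinct orbits choose each other in this way, discard one with the smaller value of $|\Omega|\log b$, breaking ties arbitrarily.

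Take the blocks of the retained orbits as cells, and their points as parts. Then $w_x=\log b$, and the whole third family contributes at most $4W$ to \eqref{eq:split}. Let $A$ be the sum, over retained orbits, of $(k^{-1}\log b)^{1/2}$ times the adjacency matrix of the chosen color. Different summands occupy different pairs of orbits, so $\|A\|^2\le2W$.

Form a random set $T_0$ by selecting each point of $V$ independently with probability $1/16$. Let $T$ consist of the points $x\in T_0$ that lie in a cell and satisfy $|N(x)\cap T_0|\le k/8$. Since $x\notin N(x)$, Markov's inequality gives $\mathbb P(x\in T)\ge1/32$ for each point of a cell. By convexity of $u\log u$, a cell of size $b$ contributes at least
\[
(b/32)\log(b/32)\ge(b\log b)/64
\]
to $\E W(T)$. Fix an outcome with $W(T)\ge W/64$.

For distinct $x,y\in T$ in one cell, at least $k/8$ points of $N(x)\setminus N(y)$ lie outside $T$. Hence
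\[
\sum_{z\notin T}(A_{xz}-A_{yz})^2\ge\frac{\log b}8=\frac{w_x+w_y}{16}.
\]
Lemma \ref{lem:relabel} with $\eta=1/64$ gives $W=O(\mathfrak p)$. This proves $\kappa(\Gamma)=O(\mathfrak p)$.

\emph{The $p$-cycle.} Let $A$ be $\sqrt{\log p}$ times the adjacency matrix of the cycle $(1,2,\dots,p)$. Take $V$ as the only cell, its points as parts, and the multiples of $3$ as $T$. Then $W=p\log p$ and $\|A\|^2=2W$. For large $p$, Lemma \ref{lem:relabel} applies with $\eta=1/4$, and $\kappa\le2W$. The relabellings of $A/\|A\|$ have operator norm $\sqrt{2/p}$. \qed

\end{document}
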